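\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
{\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
{\end{genericthm*}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
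\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iK}{\mathcal{K}}

\begin{document}
\title[Dynamics of prevalent homeomorphisms]{Horseshoes, north--south maps and the conjugacy classes of prevalent homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.~Yano proved that the generic homeomorphism of a compact manifold of dimension at least two has infinite topological entropy. We determine what happens for almost every homeomorphism in the sense of Christensen. On a closed connected manifold of dimension at least two, the prevalent homeomorphism is either a north--south map, or has infinite entropy and infinitely many periodic points of the same period. North--south maps exist only on spheres, and there they form a set that is not Haar null. Thus infinite entropy is prevalent if and only if the manifold is not a sphere. On the cube $[0,1]^d$ the prevalent entropy is zero or infinite, and neither case is Haar null. We also prove a closing lemma for prevalent homeomorphisms.

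Darji, Elekes, Kalina, Kiss and Vidny\'anszky described the non-Haar null conjugacy classes of orientation preserving homeomorphisms of the interval and of the circle. We solve this problem for all closed surfaces: apart from the classes of $z\mapsto z/2$ and $z\mapsto\bar z/2$ on the Riemann sphere, every conjugacy class is Haar null.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homeomorphisms of a compact manifold $M$ form a Polish group $\Homeo(M)$ in the topology of uniform convergence. The dynamics of its generic element, in the sense of Baire category, has been studied in great detail, see the monograph \cite{AHK}. One of the basic results is the following.

\begin{fact}[K.~Yano \cite{Y}]\label{f:Yano}
If $\dim M\ge2$ then the generic $f\in\Homeo(M)$ has infinite topological entropy.
\end{fact}

The group $\Homeo(M)$ has no Haar measure, but a notion of Christensen \cite{Ch} still allows one to speak of almost every homeomorphism.

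\begin{definition}[J.~P.~R.~Christensen]
A Borel set $B$ in a Polish group is \emph{Haar null} if some Borel probability measure vanishes on all two-sided translates of $B$. Subsets of such sets are also called Haar null. A set is \emph{prevalent} if its complement is Haar null, and \emph{Haar ambivalent} if it is neither Haar null nor prevalent.
\end{definition}

Balka, Elekes, Kiss and Po\'or \cite{BEKP} answered a question of Mycielski by showing that the graph of the prevalent homeomorphism of $[0,1]$ has length $2$. They went on to compare the singularity and differentiability of generic and prevalent elements of $\Homeo([0,1]^d)$. These properties concern a single application of the map. As far as we know, the iterates of the prevalent element of $\Homeo(M)$ have been studied only in dimension one.

\begin{question}\label{q:entropy}
Let $\dim M\ge2$. What is the topological entropy of the prevalent element of $\Homeo(M)$? Does it have periodic points?
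\end{question}

The answer depends on the manifold, because of a single exceptional type of dynamics.

\begin{definition}
We call $f\in\Homeo(M)$ a \emph{north--south map} if it has distinct fixed points $p,q$ such that $f^n\to q$ uniformly on compact subsets of $M\setminus\{p\}$ as $n\to\infty$.
\end{definition}

\begin{namedthm*}{Theorem~\ref{t:main}}
Let $M$ be a closed connected manifold of dimension at least $2$. The prevalent $f\in\Homeo(M)$ is either a north--south map or has an infinite horseshoe. In the latter case $f$ has infinite entropy, and some iterate of $f$ has infinitely many fixed points.
\end{namedthm*}

Infinite horseshoes are defined in the next section. By Theorem~\ref{t:sphere} the first alternative cannot be discarded. Hence the measure theoretic version of Yano's theorem recognizes spheres.

\begin{namedthm*}{Corollary~\ref{c:Yano}}
Let $M$ be a closed connected manifold of dimension $d\ge2$. If $M$ is not homeomorphic to $S^d$ then the prevalent $f\in\Homeo(M)$ has infinite entropy. For $M=S^d$ the homeomorphisms of infinite entropy form a Haar ambivalent set.
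\end{namedthm*}

For the cube $[0,1]^d$, $d\ge2$, we show in Theorem~\ref{t:cube} that the prevalent entropy is $0$ or $\infty$, and that both cases are Haar ambivalent. In Theorem~\ref{t:closing} we prove that, on a closed manifold, the periodic points of the prevalent homeomorphism accumulate at every point of the support of every invariant measure. This may be compared with the general density theorem for generic homeomorphisms \cite{Hu} and with Ma\~n\'e's ergodic closing lemma \cite{Ma}.

The finest question about the dynamics of a random homeomorphism concerns the size of the conjugacy classes. Dougherty and Mycielski \cite{DM} proved that almost every permutation of $\N$ belongs to one of countably many non-Haar null classes. Darji, Elekes, Kalina, Kiss and Vidny\'anszky \cite{DEKKV} initiated the corresponding project for homeomorphism groups. They described the non-Haar null classes of orientation preserving homeomorphisms of the interval and of the circle, and found countably infinitely many in both cases.

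\begin{question}\label{q:classes}
Let $\dim M\ge2$. Which conjugacy classes of $\Homeo(M)$ are not Haar null?
\end{question}

By Theorem~\ref{t:main}, on a closed manifold such a class consists of north--south maps or has infinite entropy. For closed surfaces we rule out the second possibility, and so answer the question completely.

\begin{namedthm*}{Corollary~\ref{c:classes}}
If $M$ is a closed connected surface other than the sphere, then every conjugacy class of $\Homeo(M)$ is Haar null. In $\Homeo(S^2)$ exactly two classes are not Haar null, those of $z\mapsto z/2$ and $z\mapsto\bar z/2$.
\end{namedthm*}

We prove more in Section~\ref{s:surfaces}: for any fixed modulus of continuity, the prevalent surface homeomorphism is either north--south or not conjugate to any map with that modulus. In dimensions $d\ge3$ we do not know whether a class of infinite entropy can be non-Haar null.

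Let us indicate why the Baire category proofs do not carry over. There one first looks at a map and then designs a perturbation for it, see \cite{Y,FHT}. Here a random perturbation must be fixed in advance, and it has to work for maps that are arbitrarily wild compared with it. Section~\ref{s:density} reduces prevalence to a statement about small random perturbations. In Section~\ref{s:horseshoe} we construct a perturbation that needs no regularity of the map at all. It creates a horseshoe as soon as every sphere in a range of concentric spheres meets its image under a return map. If some sphere misses its image, then it bounds an attracting or a repelling cell. In Section~\ref{s:entropy} we show that only north--south maps have such cells along every orbit at all scales. Section~\ref{s:ns} shows that north--south maps are not negligible, and treats the cube. Section~\ref{s:surfaces} uses a different invariant, which counts connected sets that stay small for a given time.

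\section{Preliminaries and notations}

Throughout the paper $d\ge2$, and $M$ is either a closed connected topological $d$-manifold or the cube $[0,1]^d$. We fix a compatible metric on $M$. We write $gh$ for the composition $g\circ h$, and $\ent(f)$ for the topological entropy of $f$. It follows from the definition by separated sets that $\ent$ is a Borel function on $\Homeo(M)$. We refer to \cite{W} for entropy and the variational principle.

Haar null sets form a $\sigma$-ideal that contains no non-empty open set, see e.g.~\cite{EN}. We say that $\mu$ is a \emph{witness} for a Borel set $B$ if $\mu(gBh)=0$ for all $g,h$.

On $\R^d$ we use the maximum norm and Lebesgue measure $\lambda^d$. Cubes are closed and have sides parallel to the axes. If $J$ is a cube then $rJ$ denotes the concentric cube whose side is $r$ times as long.

A \emph{chart} is an embedding of $\R^d$ into $M\setminus\partial M$, and we identify $\R^d$ with its image. In each chart let $I=[0,1]^d$. The $n^d$ grid cubes of side $1/n$ that make up $I$ are the \emph{cubes of level $n$}. We fix a countable family of charts with the following property: for every $x\in M\setminus\partial M$ and every neighborhood $U$ of $x$, some chart of the family lies in $U$ and satisfies $x\in\inter I$. Only these charts are used when we construct measures.

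A \emph{cell} is the image of a cube in a chart under a homeomorphism of $M$. Since $d\ge2$, the boundary of a cell is connected. A cell $D$ is \emph{attracting} for $f$ if $f^k(D)\subseteq\inter D$ for some $k\ge1$, and \emph{repelling} if it is attracting for $f^{-1}$.

\begin{definition}\label{d:horseshoe}
Let $H_0,\dots,H_N\subseteq M$ be pairwise disjoint closed sets such that $H_1,\dots,H_N$ miss $\partial M$. They form a \emph{horseshoe of step $k$} for $f$ if for every $r\ge1$ and every $r$-periodic sequence $w\in\{1,\dots,N\}^{\Z}$ there is a point $x$ such that
\[
f^{kr}(x)=x,\qquad f^{ki}(x)\in H_{w_i}\text{ for all }i\in\Z,\qquad f^j(x)\in H_0\text{ whenever }k\nmid j.
\]
We say that $f$ has an \emph{infinite horseshoe} if for some $k$ it has such a horseshoe for every $N$.
\end{definition}

A horseshoe gives $\ent(f)\ge(\log N)/k$ and at least $N$ fixed points of $f^k$. For fixed $k,H_0,\dots,H_N$ the condition above is closed in $f$. As the sets may be slightly enlarged, they can be taken from a fixed countable family. Hence the maps with an infinite horseshoe form a conjugacy invariant Borel set.

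The same is true of north--south maps. Indeed, $f$ is north--south iff there is an $l$ such that for every $j$ there are basic open sets $U,V$ of diameter less than $1/j$, with $\dist(U,V)\ge1/l$, for which $f^n(M\setminus U)\subseteq V$ for all large $n$.

Our perturbations all come from the following construction.

\begin{definition}\label{d:spread}
Fix a chart, put $Q_n=[0,10/n]^d$, and let $\tau_0$ be a random homeomorphism of $Q_n$ that fixes $\partial Q_n$ pointwise. Choose $t\in Q_n$ uniformly at random, and call the cubes
\[
Q_n+t+(10/n)z,\qquad z\in\{-2,-1,\dots,n\}^d,
\]
\emph{tiles}. Let $\tau\in\Homeo(M)$ act on each tile as a translated copy of $\tau_0$, and as the identity elsewhere. The copies are independent of each other and of $t$. We call the distribution of $\tau$ the \emph{spread} of $\tau_0$.
\end{definition}

Whatever $\tau_0$ is, the spreads converge weakly to the point mass at $\id$ as $n\to\infty$. For a given cube $J$ of level $n$, the cube $5J$ lies in a single tile with probability $2^{-d}$.

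\section{A density lemma for Haar null sets}\label{s:density}

The next lemma says that a conjugacy invariant set that is not Haar null has a kind of density point for any prescribed small perturbations. The proof uses an infinite convolution, as does Christensen's proof that Haar null sets form a $\sigma$-ideal.

\begin{lemma}\label{l:density}
Let $G$ be a Polish group with identity $e$, and let $\iB$ be a countable family of Borel subsets of $G$. For each $j\ge1$ let $(\nu^j_n)_{n\ge1}$ be Borel probability measures converging weakly to $\delta_e$. Assume that $\iF\subseteq G$ is a conjugacy invariant Borel set that is not Haar null. Then there are $f\in\iF$, integers $n_i\to\infty$ and elements $b_i\to e$ such that
\begin{equation}\label{e:density}
\lim_{i\to\infty}\nu^j_{n_i}\left(\{\tau: b_i^{-1}\tau b_if\in B\}\right)=1
\end{equation}
for every $j$ and every $B\in\iB$ that contains $f$.
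\end{lemma}

\begin{proof}
It suffices to treat the single sequence $\nu_n=\sum_j2^{-j}\nu_n^j$. Let $X_1,X_2,\dots$ be independent random elements of $G$, where $X_n$ has distribution $(\delta_e+\nu_n)/2$. Since $X_n\to e$ in probability, by passing to a subsequence we may assume that the products $Y_n=X_n\cdots X_1$ converge almost surely to some $Y$. Then
\[
c_n=YY_n^{-1}=\lim_{m\to\infty}X_m\cdots X_{n+1}
\]
tends to $e$ almost surely. The distribution of $Y$ is not a witness for $\iF$, and $g_1\iF g_2=\iF g_1g_2$ for all $g_1,g_2$. So there is a $g\in G$ such that $f=Yg$ belongs to $\iF$ with positive probability.

Fix $B\in\iB$ and let $A$ be the event $f\in B$. Replace $X_n$ by an independent $\tau_n$ of distribution $\nu_n$, and let $A_n$ be the event $A$ for this modified sequence. The distribution of the modified sequence is at most twice that of the original one. Hence, if $A$ differs by probability less than $\varepsilon$ from an event depending only on $X_1,\dots,X_m$, then $\PP(A\setminus A_n)\le3\varepsilon$ for all $n>m$. Thus $\PP(A\setminus A_n)\to0$.

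By a diagonal argument there is a subsequence along which, almost surely,
\[
\PP(A\setminus A_n\mid X_1,X_2,\dots)\to0\quad\text{for every }B\in\iB.
\]
Almost surely $X_n=e$ for infinitely many terms $n_i$ of this subsequence. For such $n$ the modified sequence yields $c_n\tau_nY_{n-1}g=c_n\tau_nc_n^{-1}f$ in place of $f$. Fix an outcome for which all this holds and $f\in\iF$, and put $b_i=c_{n_i}^{-1}$.
\end{proof}

Whenever we apply this lemma, we write
\[
h_i=b_ifb_i^{-1}.
\]
Then $h_i\to f$, and the element $b_i^{-1}\tau b_if$ in \eqref{e:density} equals $b_i^{-1}(\tau h_i)b_i$.

\section{Random horseshoes}\label{s:horseshoe}

In this section we fix a chart, and all distances are measured in it. Our goal is the following perturbation theorem.

\begin{theorem}\label{t:perturb}
For every $n$ there is a random homeomorphism of $Q_n$ whose spread $\nu_n$ has the following property. Let $h\in\Homeo(M)$, and let $J$ be a cube of level $n$ such that $3J\cup h(3J)\ne M$ and
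\begin{equation}\label{e:return}
h^j(J)\cap J\ne\emptyset\quad\text{for some }1\le j\le n^{d+1}.
\end{equation}
Then at least one of the following holds.
\begin{enumerate}[(a)]
\item\label{i:cell} There is an attracting or repelling cell $D$ of $h$ with $J\subseteq\inter D$ and $D\subseteq3J$.
\item\label{i:horse} With $\nu_n$-probability at least $2^{-d-3}$, the map $\tau h$ has an infinite horseshoe and a periodic point in $3J$.
\end{enumerate}
\end{theorem}

We first construct the perturbation on a Cantor set. In the next lemma $R$ plays the role of a return map, and $F$ and $G$ the roles of the perturbation and of its inverse.

\begin{lemma}\label{l:cantor}
Let $X\subseteq\R^d$ be a Cantor set and let $m>0$. There are random continuous maps $F,G\colon X\to X$ with the following property. Let $S\subseteq X$ be compact, let $R\colon S\to X$ be continuous, and let $\sigma$ be a Borel measure concentrated on $S$ such that $\sigma(S)\ge m$ and
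\begin{equation}\label{e:frostman}
\sigma(P)\le\diam P,\qquad \sigma(R^{-1}(P))\le\diam P
\end{equation}
for all Borel sets $P$. Then the following holds with probability at least $1/2$. For every $N$ there are disjoint compact sets $H_1,\dots,H_N\subseteq S$ such that for every $r$ and every $r$-periodic $w\in\{1,\dots,N\}^{\Z}$ there is an $r$-periodic sequence of points $x_i\in H_{w_i}$ with
\begin{equation}\label{e:orbit}
F(R(x_i))=x_{i+1}\quad\text{and}\quad G(x_{i+1})=R(x_i)\qquad(i\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
Identify $X$ with the space of binary sequences, so that we may speak of digits. For $\ell\ge0$ let $m_\ell=m/(4\cdot64^\ell)$, and choose $\delta_\ell>0$ with
\[
8^{\ell+1}\cdot512\,\delta_\ell/m_\ell\le2^{-\ell-2}.
\]
Fix a partition $\mathcal P_\ell$ of $X$ into finitely many clopen sets of diameter at most $\delta_\ell$. We define three random continuous maps $F,G,L\colon X\to X$. On each member of $\mathcal P_\ell$ the $(\ell+1)$st digit of each map is constant, and all these constants are independent fair bits.

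Let $\Psi(x)=(F(R(x)),G(x),L(x))$ for $x\in S$, and regard it as a sequence of digits from $\{0,1\}^3$. We try to construct nested compact sets $S_s\subseteq S$, indexed by the finite words $s$ over $\{0,1\}^3$, such that if $s$ has length $\ell$ then
\begin{enumerate}[(i)]
\item $\sigma(S_s)\ge m_\ell$;
\item $\Psi(x)$ begins with $s$ for all $x\in S_s$;
\item\label{i:digits} the first $\ell+1$ digits of $x$ and of $R(x)$ are constant on $S_s$.
\end{enumerate}
The set $S_s$ will depend only on the first $\ell$ digits of $F,G,L$. Split $S$ into four parts according to the first digits of $x$ and $R(x)$, and let $S_\emptyset$ be a part of largest measure.

Assume that $S_s$ has been defined, and let $a\in\{0,1\}^3$. Let $S'$ be the set of $x\in S_s$ for which the $(\ell+1)$st digit of $\Psi(x)$ is $a$. Condition on the first $\ell$ digits of $F,G,L$. Each $x\in S_s$ belongs to $S'$ with probability $1/8$. These events are independent for two points $x,x'$, unless $x,x'$ or $R(x),R(x')$ lie in the same member of $\mathcal P_\ell$. By \eqref{e:frostman} the variance of $\sigma(S')$ is therefore at most $2\delta_\ell\sigma(S_s)$, and Chebyshev's inequality gives
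\[
\PP\left(\sigma(S')<\sigma(S_s)/16\right)\le512\,\delta_\ell/m_\ell.
\]
If $\sigma(S')\ge\sigma(S_s)/16$, split $S'$ into four parts according to the $(\ell+2)$nd digits of $x$ and $R(x)$, and let $S_{sa}$ be a part of largest measure. Summing over $s$, $a$ and $\ell$, we see that the construction succeeds with probability at least $1/2$. Assume from now on that it does.

Every element of $X^3$ determines a branch of the sets $S_s$, and their intersection is a single point. So we obtain a map $\chi\colon X^3\to S$ with $\Psi\circ\chi=\id$. By \eqref{i:digits}, the first $\ell$ digits of the argument determine the first $\ell+1$ digits of both $\chi$ and $R\circ\chi$.

Fix $v\in X^{\Z}$ and consider the map
\[
S^{\Z}\to S^{\Z},\qquad (x_i)_{i\in\Z}\mapsto\left(\chi(x_{i+1},R(x_{i-1}),v_i)\right)_{i\in\Z}.
\]
Define the distance of $(x_i)$ and $(x_i')$ as $2^{-\ell}$, where $\ell$ is the largest number such that for every $i$ the points $x_i,x_i'$ agree in their first $\ell$ digits, and so do $R(x_i),R(x_i')$. This metric is complete, and our map is a contraction with ratio $1/2$. Its fixed point satisfies $\Psi(x_i)=(x_{i+1},R(x_{i-1}),v_i)$, that is, \eqref{e:orbit} holds and $L(x_i)=v_i$. As the fixed point is unique, it has every period that $v$ has.

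Finally, choose distinct $y_1,\dots,y_N\in X$, let $H_a=S\cap L^{-1}(\{y_a\})$, and apply the above with $v_i=y_{w_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:perturb}]
Put
\[
T=n^{d+1},\quad\gamma=\frac1{2nT},\quad\kappa=\frac1{16T},\quad\eta=\frac{\kappa^4\gamma}{256},\quad m=\frac{\kappa^2\gamma}{16},\quad\theta=\frac{2^{-d-2}}{T+1}.
\]
First we define the random homeomorphism $\tau_0$. Let $C\subseteq\inter Q_n$ be a product of $d$ Cantor sets with $\lambda^d(Q_n\setminus C)\le\theta\lambda^d(Q_n)$. Partition $C$ into finitely many non-empty clopen \emph{pieces} of diameter at most $\eta$. Declare each piece \emph{active} with probability $\kappa$, independently of the others, and let $X$ be the union of the active pieces. If $X=\emptyset$, let $\tau_0=\id$.

Otherwise choose $F,G$ according to Lemma~\ref{l:cantor} for $X$ and $m$. The map $F$ is injective on the compact set
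\[
K=\{y\in X: G(F(y))=y\}.
\]
By Lemma~\ref{l:extension} there is a homeomorphism $\tau_0$ of $Q_n$ that agrees with $F$ on $K$ and fixes $\partial Q_n$ and $C\setminus X$ pointwise. These requirements define a $G_\delta$ set of triples $(F,G,\tau_0)$. So by the Jankov--von Neumann theorem \cite[Theorem~18.1]{Ke} we can choose $\tau_0$ as a universally measurable function of $(F,G)$. Let $\nu_n$ be the spread of $\tau_0$.

Now let $h$ and $J$ be as in the theorem. Let $D_r$ be the closed $r$-neighborhood of $J$, and let $k(r)$ be the least $k\ge1$ with $h^k(D_r)\cap D_r\ne\emptyset$. On $[0,1/n]$ the function $k(r)$ is non-increasing and takes its values in $\{1,\dots,T\}$. Hence two consecutive terms of $k(0),k(2\gamma),\dots,k(2T\gamma)$ are equal. So there are $r_0$ and $k\le T$ such that $D_{r_0+2\gamma}\subseteq3J$ and
\begin{equation}\label{e:k}
k(r)=k\quad\text{for all }r\in[r_0,r_0+2\gamma].
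\end{equation}

\emph{Case 1: $h^k(\partial D_r)\cap\partial D_r=\emptyset$ for some $r\in(r_0,r_0+\gamma)$.}
Put $D=D_r$ and $D'=h^k(D)$. These cells intersect, and their boundaries are connected and disjoint. If $\partial D$ misses $D'$ then $D'\subseteq\inter D$. If $\partial D'$ misses $D$ then $D\subseteq\inter D'$. In both cases \eqref{i:cell} holds.

Otherwise the boundary of each cell lies in the interior of the other. Then $D\cup D'$ is open and closed, so it equals $M$. For $k=1$ this is excluded by assumption. For $k\ge2$ the set $h(D)$ misses $D$, so $h(D)\subseteq h^k(D)$. Thus $D\subseteq h^{k-1}(D)$, which contradicts \eqref{e:k}.

\emph{Case 2: $h^k(\partial D_r)\cap\partial D_r\ne\emptyset$ for all $r\in(r_0,r_0+\gamma)$.}
We prove \eqref{i:horse}. Let $x(r)$ be the lexicographically least point of $\partial D_r\cap h^{-k}(\partial D_r)$. This is a Borel function of $r$. Let $\sigma$ be the image of Lebesgue measure on $(r_0,r_0+\gamma)$ under it. Then $\sigma$ has total mass $\gamma$, and it is concentrated on $D\cap h^{-k}(D)$, where $D=D_{r_0+\gamma}$. Both $x(r)$ and $h^k(x(r))$ are at distance $r$ from $J$, so \eqref{e:frostman} holds with $R=h^k$.

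We expose the randomness in three steps.

\emph{The position of the tiles.} Call $x\in D\cap h^{-k}(D)$ \emph{covered} if each of the points $x,h(x),\dots,h^k(x)$ lies either in the copy of $C$ in some tile, or outside all tiles. A given $x$ fails to be covered with probability at most $(T+1)\theta=2^{-d-2}$. By Markov's inequality the covered points have measure at least $\gamma/2$, except with probability $2^{-d-1}$. So with probability at least $2^{-d-1}$ this happens and $5J$ lies in a single tile. Fix such a position of the tiles.

\emph{The active pieces.} Let $Z$ be the measure of the set of covered $x$ for which both $x$ and $h^k(x)$ lie in active pieces. Let $Z'$ be the measure of the set of those among them for which some $h^j(x)$ with $0<j<k$ also lies in an active piece. Clearly $\EE Z\ge\kappa^2\gamma/2$.

For a given $x$, consider the points $x'$ such that $x'$ or $h^k(x')$ lies in the piece of $x$ or in that of $h^k(x)$. By \eqref{e:frostman} they have measure at most $4\eta$. Hence the variance of $Z$ is at most $4\eta\gamma$, and
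\[
\PP(Z<\EE Z/2)\le\frac{64\eta}{\kappa^4\gamma}=\frac14.
\]
By \eqref{e:k} the points $h^j(x)$ with $0<j<k$ lie outside $D_{r_0+2\gamma}$. As $\eta<\gamma$, none of them shares a piece with $x$ or with $h^k(x)$. Therefore $\EE Z'\le T\kappa\,\EE Z=\EE Z/16$, and so $\PP(Z'>\EE Z/4)\le1/4$.

Thus with probability at least $1/2$ we have $Z-Z'\ge\EE Z/4\ge2m$. Fix such a choice of active pieces in all tiles, and let $X$ denote the union of the active pieces in the tile containing $5J$. By inner regularity there is a compact set $S\subseteq D$ with $\sigma(S)\ge m$ such that $S\cup h^k(S)\subseteq X$, and such that $\tau$ fixes every point of
\[
H_0=\bigcup_{0<j<k}h^j(S),
\]
however the remaining choices are made. Note that $H_0\cap S=\emptyset$.

\emph{The maps $F$ and $G$.} Apply Lemma~\ref{l:cantor} in the tile containing $5J$, with $R=h^k|_S$ and $\sigma|_S$. Its conclusion holds with probability at least $1/2$. If $(x_i)$ satisfies \eqref{e:orbit}, then $R(x_i)\in K$, so $\tau(R(x_i))=x_{i+1}$. Consequently
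\[
(\tau h)^j(x_i)=h^j(x_i)\in H_0\quad(0<j<k),\qquad(\tau h)^k(x_i)=x_{i+1}.
\]
So for every $N$ the sets $H_0,H_1,\dots,H_N$ form a horseshoe of step $k$ for $\tau h$, and the periodic points $x_i$ lie in $3J$. The three steps all succeed with probability at least $2^{-d-3}$.
\end{proof}

\section{Entropy and periodic points of prevalent homeomorphisms}\label{s:entropy}

In this section we prove three theorems. The first two answer Question~\ref{q:entropy} for closed manifolds, and the third will be applied to the cube.

\begin{theorem}\label{t:main}
If $M$ is closed, then the prevalent $f\in\Homeo(M)$ is either a north--south map or has an infinite horseshoe.
\end{theorem}

\begin{theorem}\label{t:closing}
If $M$ is closed, then for the prevalent $f\in\Homeo(M)$ the closure of the set of periodic points contains the support of every $f$-invariant Borel probability measure.
\end{theorem}

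\begin{theorem}\label{t:boundary}
The prevalent $f\in\Homeo([0,1]^d)$ either has an infinite horseshoe, or has the same entropy as its restriction to the boundary of the cube.
\end{theorem}

We begin with a deterministic characterization of north--south maps.

\begin{lemma}\label{l:ns}
Let $M$ be closed and $f\in\Homeo(M)$. Assume that for every $\delta>0$ each orbit of $f$ meets the interior of an attracting or repelling cell of diameter less than $\delta$. Then $f$ is a north--south map.
\end{lemma}

\begin{proof}
The map $f$ preserves the families of attracting and of repelling cells, and its powers are uniformly continuous. Hence:
\begin{itemize}
\item[$(*)$] every non-empty set that is invariant under some power of $f$ meets the interior of arbitrarily small attracting or repelling cells.
\end{itemize}
Replacing $f$ by $f^{-1}$ if necessary, we may assume that there is an attracting cell $D$. Let $g=f^k$ satisfy $g(D)\subseteq\inter D$, and let
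\[
W=\bigcup_{n\ge0}g^{-n}(\inter D),\qquad Z=\partial W.
\]
The set $W$ is open, connected and $g$-invariant. By compactness $W\ne M$, so $Z\ne\emptyset$. The sets $W\setminus g^{-n}(\inter D)$ are connected, because $W$ and $g^{-n}(\partial D)$ are. Their closures decrease to $Z$, so $Z$ is connected.

If the interior of an attracting cell $D''$ meets $Z$, then some point of $W\cap D''$ has an iterate in $D\cap D''$. Therefore
\begin{equation}\label{e:large}
\diam D''\ge\dist(D,Z)>0.
\end{equation}
By $(*)$ there are arbitrarily small repelling cells $D'$ whose interior meets $Z$. For such a cell define $W'$ and $Z'$ as above, using $f^{-1}$. By \eqref{e:large} and its analogue for $Z'$, no sufficiently small attracting or repelling cell has an interior point in $Z\cap Z'$. This set is invariant under a power of $f$, so it is empty by $(*)$.

Since $Z$ is connected and meets $W'$, we get $Z\subseteq W'$. Since $Z$ is also compact and invariant under a power of $f$, it follows that $Z\subseteq D'$. But $D'$ was arbitrarily small. Thus $Z$ is a single point $p$, and $W=M\setminus\{p\}$, as the latter set is connected.

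Take $D'$ as above and disjoint from $D$. The same argument applied to $D'$ shows that $W'=M\setminus\{q\}$ for some $q$. The non-empty invariant set $\bigcap_{n\ge0}g^n(D)$ misses $D'$, so it misses $W'$, and hence it equals $\{q\}$. Therefore $g$ is a north--south map with source $p$ and sink $q$. As $f$ commutes with $g$, it fixes $p$ and $q$, so it is a north--south map as well.
\end{proof}

Below, Lemma~\ref{l:density} is applied to the measures of Theorem~\ref{t:perturb}, with one sequence for each chart. Since $h_i\to f$, in each chart the condition $3J\cup h_i(3J)\ne M$ holds for all cubes of level $n_i$ once $i$ is large.

\begin{claim}\label{c:cells}
Let $\iF$ be a conjugacy invariant Borel set that is not Haar null, and whose elements have no infinite horseshoe. Then there are $f\in\iF$, $n_i\to\infty$ and $b_i\to\id$ with the following property. In each chart, for all large $i$, every cube $J$ of level $n_i$ that satisfies \eqref{e:return} for $h=h_i$ and $n=n_i$ also satisfies Theorem~\ref{t:perturb}\eqref{i:cell}.
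\end{claim}

\begin{proof}
Apply Lemma~\ref{l:density} with $\iB=\{\iF\}$. For large $i$, alternative \eqref{i:horse} would contradict \eqref{e:density}.
\end{proof}

Note that if $D\subseteq3J$ is attracting or repelling for $h_i$, then $b_i^{-1}(D)$ is attracting or repelling for $f$. For a fixed chart the diameters of these cells tend to $0$ uniformly as $i\to\infty$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that the set $\iF$ of maps satisfying neither alternative is not Haar null, and take $f,n_i,b_i$ from Claim~\ref{c:cells}. Fix finitely many charts whose cubes $I$ cover $M$. For large $i$ they contain fewer than $n_i^{d+1}$ cubes of level $n_i$ altogether. Hence every orbit of $h_i$ visits one of these cubes twice within time $n_i^{d+1}$, and so it meets the interior of a cell as in \eqref{i:cell}. Thus $f$ satisfies the hypothesis of Lemma~\ref{l:ns}, which contradicts $f\in\iF$.
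\end{proof}

In the next two proofs we use that a cube $J$ of level $n$ satisfies \eqref{e:return} whenever $\mu(J)>n^{-d-1}$ for some $h$-invariant probability measure $\mu$. The cubes of level $n$ that fail \eqref{e:return} therefore have total measure at most $1/n$.

\begin{proof}[Proof of Theorem~\ref{t:closing}]
For a basic open set $U$ let $B_U$ be the $G_\delta$ set of maps without periodic points in $U$. The maps having an invariant probability measure $\mu$ with $\mu(U)>0$ form an $F_\sigma$ set. So the set $\iF$ of maps for which the conclusion fails is Borel, and it is clearly conjugacy invariant.

Suppose that $\iF$ is not Haar null, and apply Lemma~\ref{l:density} with the family of the sets $B_U$. For the resulting $f$ there are $U$ and an invariant $\mu$ such that $f\in B_U$ and $\mu(U)>0$. Choose a chart whose closure lies in $U$ and in which $\mu(\inter I)>0$. The measures $\mu\circ b_i^{-1}$ are $h_i$-invariant, and $\liminf_i\mu(b_i^{-1}(I))>0$. So for large $i$ some cube $J$ of level $n_i$ satisfies \eqref{e:return} for $h_i$, and also $b_i^{-1}(3J)\subseteq U$.

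In case \eqref{i:cell}, Brouwer's theorem gives a periodic point of $f$ in $U$. In case \eqref{i:horse}, we have $b_i^{-1}(\tau h_i)b_i\notin B_U$ with probability at least $2^{-d-3}$, contrary to \eqref{e:density} for large $i$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:boundary}]
Suppose that the set $\iF$ of maps satisfying neither alternative is not Haar null, and take $f,n_i,b_i$ from Claim~\ref{c:cells}. By the variational principle $f$ has an ergodic measure $\mu$ whose entropy exceeds $\ent(f|_{\partial M})$. Then $\mu(\partial M)=0$, and $\mu$ has positive entropy.

Let $\mathcal A$ be the algebra of Borel sets that are invariant under some power of $f$ up to a $\mu$-null set. It contains all attracting and repelling cells. Apply Claim~\ref{c:cells} together with the measures $\mu\circ b_i^{-1}$. In each chart, for large $i$, the set $b_i^{-1}(I)$ is covered up to measure $1/n_i$ by finitely many such cells, and their diameters tend to $0$.

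It follows that every compact $L\subseteq M\setminus\partial M$ can be covered, up to arbitrarily small measure, by a member of $\mathcal A$ lying in any prescribed neighborhood of $L$. So $\mathcal A$ is dense in the measure algebra of $\mu$. Every finite partition into members of $\mathcal A$ has zero entropy with respect to $f$. Hence $\mu$ has zero entropy, a contradiction.
\end{proof}

\section{North--south maps and the case of the cube}\label{s:ns}

In this section we show that the exceptional maps of Theorem~\ref{t:main} cannot be ignored, and we answer the question about entropy for the cube.

\begin{theorem}\label{t:sphere}
If a closed manifold $M$ has a north--south map, then $M$ is homeomorphic to $S^d$. In $\Homeo(S^d)$, neither the orientation preserving nor the orientation reversing north--south maps form a Haar null set.
\end{theorem}

\begin{theorem}\label{t:cube}
The prevalent $f\in\Homeo([0,1]^d)$ satisfies $\ent(f)\in\{0,\infty\}$. Both $\{f:\ent(f)=0\}$ and $\{f:\ent(f)=\infty\}$ are Haar ambivalent.
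\end{theorem}

The following lemma creates a sink. Its proof flattens a compact family of maps by a singular change of each coordinate, an idea taken from \cite[Theorem~5.4]{BEKP}. We write $B_r=[-r,r]^d$ in some local coordinates that contain $B_4$ in their interior.

\begin{lemma}\label{l:sink}
Let $\mu$ be a non-zero finite Borel measure on $\Homeo(M)$ such that $f(B_4)\subseteq B_1$ for almost every $f$. Then there is a homeomorphism $\psi$, supported in $B_4$, such that for a set of $f$ of positive measure the iterates of $\psi f$ converge uniformly on $B_4$ to a point.
\end{lemma}

\begin{proof}
Take a compact set $\iK$ of positive measure consisting of maps with $f(B_4)\subseteq B_1$. By equicontinuity there is a continuous, strictly increasing $\theta\colon[0,6]\to[0,1]$ with $\theta(0)=0$ such that
\[
|x-y|\le\theta(r)\ \Longrightarrow\ |f(x)-f(y)|\le r/2\qquad(f\in\iK,\ x,y\in B_1).
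\]
Let $P\subseteq[-1,1]$ be a Cantor set of positive measure, and define
\[
\gamma_0(x)=\frac16\int_0^x\theta(\dist(s,P))\,\mathrm ds\qquad(x\in[-3,3]).
\]
This function is strictly increasing. Applying it in each coordinate gives an embedding $\gamma\colon B_3\to\inter B_1$. For $f\in\iK$ the map $u=f\gamma\colon B_3\to B_1$ satisfies
\[
|u(y)-u(z)|\le|y-z|/2\qquad(z\in P^d,\ y\in B_3).
\]
So $z\mapsto z-u(z)$ has a Lipschitz inverse on $P^d$, and it maps $P^d$ onto a subset of $B_2$ of positive measure. If $t=z-u(z)$ is in this subset, then $y\mapsto u(y)+t$ maps $B_3$ into itself and at least halves the distance from $z$. By Fubini's theorem a single $t\in B_2$ has this property for a set of $f$ of positive measure.

Let $\psi(x)=\gamma(x+t)$ on $B_1$. Since $\psi$ is increasing in each coordinate, it extends coordinatewise to a homeomorphism of $B_2$ that is isotopic to the identity. Using the isotopy on the cubical shells of $B_4\setminus B_2$, we extend it to a homeomorphism supported in $B_4$. For $x\in B_4$ and $n\ge0$ we have
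\[
(\psi f)^{n+1}(x)=\gamma\left((u+t)^n(f(x)+t)\right),
\]
and this converges uniformly to $\gamma(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sphere}]
If $f$ is north--south with source $p$, then $M\setminus\{p\}$ is an increasing union of preimages of an open cube around the sink. By Brown's theorem \cite{Br} it is homeomorphic to $\R^d$. So $M$ is homeomorphic to $S^d$.

Now let $M=S^d$, and fix the orientation behavior. Take two coordinate systems in which the cubes $B_4$ and $B_4'$ are disjoint round-trip copies of the standard cube, say rescaled stereographic cubes around opposite poles. The maps $f$ with the given orientation behavior and
\begin{equation}\label{e:open}
f(M\setminus\inter B_1')\subseteq\inter B_1
\end{equation}
form a non-empty open set. Given any Borel probability measure $\mu$, after a translation we may assume that this open set has positive measure.

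Lemma~\ref{l:sink} gives a $\psi$ supported in $B_4$ such that, for a positive measure set of these $f$, the iterates of $\psi f$ converge uniformly on $B_4$ to a point $q$. By \eqref{e:open} the map $(\psi f)^{-1}$ sends $B_4'$ into $B_1'$. Applying the lemma to these inverses, we get a $\psi'$ supported in $B_4'$ with the following property. For a positive measure set of $f$, the map $g=\psi f\psi'^{-1}$ satisfies $g^n\to q$ uniformly on $B_4$, and $g^{-n}\to p$ uniformly on $B_4'$, for some $q\in B_4$ and $p\in B_4'$.

Every compact subset of $M\setminus\{p\}$ is carried out of $B_4'$ by some iterate of $g$, and $g(M\setminus B_4')\subseteq B_4$. So $g$ is a north--south map with the given orientation behavior, and $\mu$ is not a witness.
\end{proof}

\begin{corollary}\label{c:Yano}
If $M$ is closed and not homeomorphic to $S^d$, then the prevalent $f\in\Homeo(M)$ has infinite entropy. For $M=S^d$ the maps of infinite entropy form a Haar ambivalent set.
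\end{corollary}

\begin{proof}
North--south maps have zero entropy. The maps that send each of two given disjoint small cubes into its own interior form a non-empty open set containing no north--south map. Now apply Theorems~\ref{t:main} and~\ref{t:sphere}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cube}]
Restriction to the boundary is a continuous homomorphism from $\Homeo([0,1]^d)$ onto $\Homeo(S^{d-1})$, and coning is a continuous section of it. The image of a witness under this section shows that preimages of Haar null sets are Haar null. So by Theorem~\ref{t:main}, if $d\ge3$ then the prevalent $f$ has entropy $0$ or $\infty$ on the boundary. For $d=2$ the boundary is a circle, and the entropy there is always $0$. Theorem~\ref{t:boundary} now gives the first statement.

The maps of positive entropy contain a non-empty open set, since a Smale horseshoe survives small uniform perturbations as a topological horseshoe, see \cite{Y}. It remains to show that no Borel probability measure $\mu$ is a witness for $\{f:\ent(f)=0\}$.

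After translating $\mu$, we can find a compact set $\iK$ of positive measure whose elements have zero entropy on the boundary. For $d\ge3$ this follows from Theorem~\ref{t:sphere}, applied to the image of $\mu$ under restriction. Identify the cube with $B_5$, and fix radii $r_0=1<r_1=4<r_2<\cdots$ tending to $5$. By compactness there are $s_0<s_1<\cdots$ tending to $5$ with $f(B_{r_{n+1}})\subseteq B_{s_n}$ for all $f\in\iK$. Let $g$ be a radial homeomorphism with $g(B_{s_n})=B_{r_n}$ for all $n$.

Then $gf(B_{r_{n+1}})\subseteq B_{r_n}$ for all $f\in\iK$ and all $n$. By Lemma~\ref{l:sink} there is a $\psi$ such that, for a positive measure set of $f\in\iK$, all interior orbits of $\psi gf$ converge to one point. On the boundary $\psi gf$ agrees with $f$. So $\ent(\psi gf)=0$ by the variational principle.
\end{proof}

\section{Conjugacy classes of surface homeomorphisms}\label{s:surfaces}

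In this section $d=2$, so $M$ is a closed surface with a Riemannian metric or the square with the Euclidean metric. A \emph{modulus of continuity} is a non-decreasing function $\omega$ with $\omega(r)\to0$ as $r\downarrow0$. A map $f$ \emph{has modulus $\omega$} if $\dist(f(x),f(y))\le\omega(\dist(x,y))$ for all $x,y$.

\begin{theorem}\label{t:modulus}
Let $\omega$ be a modulus of continuity. The maps $f\in\Homeo(M)$ that have an infinite horseshoe and are conjugate to a map with modulus $\omega$ form a Haar null set.
\end{theorem}

This answers Question~\ref{q:classes} for closed surfaces, and gives a partial answer for the square.

\begin{corollary}\label{c:classes}
If $M$ is a closed connected surface other than the sphere, then every conjugacy class of $\Homeo(M)$ is Haar null. In $\Homeo(S^2)$ the non-Haar null classes are exactly those of $z\mapsto z/2$ and $z\mapsto\bar z/2$. In $\Homeo([0,1]^2)$ every class of positive entropy is Haar null.
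\end{corollary}

\begin{proof}
Every homeomorphism has some modulus of continuity. So by Theorems~\ref{t:main} and~\ref{t:modulus}, on a closed surface every class that is not Haar null consists of north--south maps.

Ker\'ekj\'art\'o's theorem \cite{Ker}, see also \cite{GGM}, states that a planar homeomorphism is conjugate to $z\mapsto z/2$ or to $z\mapsto\bar z/2$ on the basin of any asymptotically stable fixed point. Hence the north--south maps of $S^2$ form two classes, one for each orientation behavior. Now apply Theorem~\ref{t:sphere}. For the square, use Theorem~\ref{t:boundary} in place of Theorem~\ref{t:main}.
\end{proof}

The proof of Theorem~\ref{t:modulus} rests on the following quantity.

\begin{definition}
Let $N_n(f,\delta)$ be the least number of compact connected sets $C$ that cover $M$ and satisfy $\diam f^j(C)<\delta$ for all $|j|\le n$.
\end{definition}

Without the word ``connected'' this would be the usual covering number from the definition of entropy, which grows at most exponentially in $n$. The connected version is closer to the lap number of an interval map \cite{MS}, and it can grow arbitrarily fast. We will force such growth by making two families of arcs cross in a grid.

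\begin{lemma}\label{l:grid}
Let $Q\subseteq M$ be a square in a chart, let $Q'=\frac45Q$, and let $\eta>0$ and $N\in\N^+$. There is a random homeomorphism $\tau$ of $Q$, fixing $\partial Q$ pointwise, with the following property. If $A_0,A_1,B_0,B_1\subseteq Q'$ are arcs of diameter at least $\eta$, then with probability at least $1/2$ there are $N$ points in $\tau(A_0)\cap B_0$ such that every connected subset of $M$ containing two of them meets $\tau(A_1)\cup B_1$.
\end{lemma}

\begin{proof}
Take a square grid of small mesh $s$, and consider all its $s\times3s$ and $3s\times s$ rectangles in $\inter Q$. An arc \emph{crosses} a rectangle if it has a subarc in the rectangle that joins the two long sides. If an arc meets a grid square $q$ and leaves $3q$, then it crosses one of the four rectangles in $3q$ that surround $q$. Hence every arc in $Q'$ of diameter at least $\eta$ crosses $L(s)$ rectangles at mutual distances at least $10s$, where $L(s)\to\infty$ as $s\to0$.

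Give the rectangles independent uniform labels from $\{0,1,\dots,2N+1\}$. Call a rectangle \emph{chosen} if its label is non-zero and all other rectangles meeting it have label $0$. The chosen rectangles are pairwise disjoint. A given rectangle is chosen with a given non-zero label with probability at least $(2N+2)^{-100}$. These events are independent for rectangles at mutual distances at least $10s$. So if $s$ is small enough, then for any two arcs as in the lemma, with probability at least $3/4$ each of them crosses a chosen rectangle of every non-zero label.

By the Schoenflies theorem there is a homeomorphism $\alpha$ of $Q$, fixing $\partial Q$, that maps the chosen rectangles onto disjoint horizontal strips of $Q'$. We may require that the long sides go into the left and right sides of $Q'$, that the strips avoid the top and bottom sides, and that the labels are non-decreasing from bottom to top. Define $\beta$ in the same way, using vertical strips and new labels, and let $\tau=\beta^{-1}\alpha$.

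With probability at least $1/2$ we obtain the following configuration in $Q'$. There are arcs $u_1,\dots,u_{2N+1}$ joining the left and right sides, lying in disjoint horizontal strips in this order. They satisfy $u_i\subseteq\alpha(A_1)$ for odd $i$ and $u_i\subseteq\alpha(A_0)$ for even $i$. There are also arcs $v_1,v_2,v_3$ joining the bottom and top sides, lying in disjoint vertical strips in this order, with $v_1,v_3\subseteq\beta(B_1)$ and $v_2\subseteq\beta(B_0)$.

Choose $z_i\in u_{2i}\cap v_2$ for $1\le i\le N$. Let $U_i$ be the component of $z_i$ in
\[
Q'\setminus(u_{2i-1}\cup u_{2i+1}\cup v_1\cup v_3).
\]
Each of these four arcs separates $z_i$ in $Q'$ from one side of $Q'$. Moreover, $u_{2i-1}$ or $u_{2i+1}$ separates $z_i$ from any other $z_j$. So $U_i$ is open in $M$, contains no other $z_j$, and has its boundary in $\alpha(A_1)\cup\beta(B_1)$. The points $\beta^{-1}(z_i)$ are as required.
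\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:modulus}]
There are numbers $a_n$ such that $N_n(f,1/n)\le a_n$ for every $f$ with modulus $\omega$. Indeed, cover $M$ by discs so small that, for any such $f$, their images under $\id,f,\dots,f^{2n}$ have diameter less than $1/n$. Then take the images of these discs under $f^n$.

For rational $\delta>0$ and $l\in\N^+$ let
\[
B_{\delta,l}=\{f: N_n(f,\delta)\le a_n\text{ for all }n\ge l\}.
\]
These are $G_\delta$ sets. By uniform continuity the set $\bigcap_\delta\bigcup_lB_{\delta,l}$ is conjugacy invariant, and it contains all maps with modulus $\omega$. Let $\iF$ consist of its elements that have an infinite horseshoe. It suffices to show that $\iF$ is Haar null. Suppose that it is not.

In each chart let $\nu_n$ be the spread of the random homeomorphism from Lemma~\ref{l:grid} with $Q=Q_n$, $\eta=1/n^2$ and $N=a_n+1$. Apply Lemma~\ref{l:density} to these measures and the sets $B_{\delta,l}$. We obtain $f\in\iF$, $n_i$ and $b_i$.

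Let $H_0,H_1,H_2,H_3$ be a horseshoe of step $k$ for $f$. Choose $R>0$ such that the distances between these sets exceed $5R$. If $M$ is closed, we also require the injectivity radius to exceed $5R$. Choose $0<\rho<R$ such that $f$ and $f^{-1}$ map sets of diameter at most $2\rho$ to sets of diameter less than $R/2$. Fix finitely many charts in the $R$-neighborhood of $H_3$ whose open squares $\inter I$ cover $H_3$.

Let $i$ be large, and write $n=n_i$, $b=b_i$ and $h=h_i$. We may assume that $b$ moves every point by less than $\rho/4$, and that the squares $I$ of our charts cover $b(H_3)$. We may also assume that $3J$ has diameter less than $\rho$ in $M$ for each of their squares $J$ of level $n$. Then $h$ and $h^{-1}$ map sets of diameter less than $\rho$ to sets of diameter less than $R$.

First we find a square that grows in both directions of time. Put $\ell=\lfloor n/k\rfloor$, and consider the $4^\ell$ words $w=(w_{-\ell},\dots,w_\ell)$ with $w_0=3$ and all other letters in $\{1,2\}$. For each of them the horseshoe gives a point $x_w$ with $h^{kj}(x_w)\in b(H_{w_j})$ for $|j|\le\ell$ and
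\begin{equation}\label{e:away}
h^s(x_w)\in b(H_0\cup H_1\cup H_2)\qquad(0<|s|\le k\ell).
\end{equation}
Our charts contain only $O(n^2)$ squares of level $n$. So for large $i$ one of them, say $J$, contains $x_w$ for more than $2^\ell$ words $w$. Among these words two differ at a positive index, and two differ at a negative index. Hence $\diam h^s(J)\ge\rho$ for some $0<s\le k\ell$, and also for some $-k\ell\le s<0$. From now on we work in the chart of $J$.

Next we find the arcs. For $0\le j\le n$ let $D_j$ be the closed $j/n^2$-neighborhood of $J$ in the chart, so that $D_n=3J$. Let $t_j$ be the least $t\ge1$ with $\diam h^t(D_j)\ge\rho$. Then $n\ge k\ell\ge t_0\ge\dots\ge t_n\ge1$, so $t_j=t_{j+1}=t$ for some $j$. For $1\le s\le t$ the set $h^s(D_{j+1})$ has diameter less than $R$. By \eqref{e:away} it therefore misses the chart.

Take two points of $h^t(D_j)$ at distance at least $\rho$, and join them by a shortest geodesic. Prolong it beyond each endpoint until it first reaches the boundary of the disc $h^t(D_{j+1})$. Each prolongation has length less than $R$, and the whole geodesic is still minimizing. Let $B_0,B_1$ be the preimages of the two prolongations under $h^t$. These are arcs in $3J$ that join $D_j$ to $\partial D_{j+1}$, so in the chart they have diameter at least $1/n^2$. For every homeomorphism $\tau$ supported in the chart we have $(\tau h)^t=h^t$ on $B_0\cup B_1$. Hence
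\begin{equation}\label{e:future}
\dist\left((\tau h)^t(B_0),(\tau h)^t(B_1)\right)\ge\rho.
\end{equation}
Now repeat the argument for $h^{-1}$, and note that $(\tau h)^{-1}=h^{-1}\tau^{-1}$. We get $1\le t'\le n$ and arcs $A_0,A_1\subseteq3J$ of diameter at least $1/n^2$ in the chart, such that for every such $\tau$
\begin{equation}\label{e:past}
\dist\left((\tau h)^{-t'}(\tau(A_0)),(\tau h)^{-t'}(\tau(A_1))\right)\ge\rho.
\end{equation}

The four arcs do not depend on $\tau$. With probability $1/4$ the square $5J$ lies in a tile $Q$, and then $3J\subseteq\frac45Q$. So with $\nu_n$-probability at least $1/8$ there are $a_n+1$ points as in Lemma~\ref{l:grid}. A connected set containing two of them meets both $B_0$ and $B_1$, or both $\tau(A_0)$ and $\tau(A_1)$. By \eqref{e:future} and \eqref{e:past} this gives $N_n(\tau h,\rho)>a_n$, and therefore
\[
N_n\left(b^{-1}(\tau h)b,\rho/2\right)>a_n.
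\]
For every large $i$ this holds with probability at least $1/8$ in one of our finitely many charts. But $f\in B_{\delta,l}$ for some rational $\delta\le\rho/2$ and some $l$. This contradicts \eqref{e:density}.
\end{proof}

\section{Concluding remarks and open problems}

Lipschitz maps of compact smooth manifolds have finite entropy. So by Theorem~\ref{t:main}, in every dimension $d\ge2$ the prevalent homeomorphism of a closed smooth manifold is either north--south or not conjugate to any Lipschitz map.

Corollary~\ref{c:classes} shows that the picture found in \cite{DM} for permutations and in \cite{DEKKV} for the interval breaks down on closed surfaces. There the union of the Haar null conjugacy classes contains a non-empty open set, so it is not Haar null.

The proof of Theorem~\ref{t:modulus} depends on the fact that arcs separate the plane locally. We could not find a substitute for this in higher dimensions.

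\begin{question}
Let $M$ be a closed manifold of dimension at least $3$. Is every conjugacy class of infinite entropy Haar null?
\end{question}

In Theorem~\ref{t:closing} we needed returns within a time that is known in advance, and an invariant measure supplies them. Weaker forms of recurrence do not.

\begin{question}
Are the periodic points of the prevalent homeomorphism of a closed manifold dense in its non-wandering set, or even in its chain recurrent set?
\end{question}

Finally, for the square our results leave only the classes of zero entropy undecided.

\begin{question}
Which conjugacy classes of zero entropy in $\Homeo([0,1]^2)$ are not Haar null?
\end{question}

\section{Appendix (extending homeomorphisms from Cantor sets)}

The following lemma is classical. In the plane it goes back to Antoine, see \cite[Chapter~13]{Mo}. We include a proof of the form used above.

\begin{lemma}\label{l:extension}
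Let $Q\subseteq\R^d$ be a cube, $d\ge2$, and let $C\subseteq\inter Q$ be a product of $d$ Cantor sets. If $K\subseteq C$ is compact and $\phi\colon K\to C$ is continuous and injective, then $\phi$ extends to a homeomorphism of $Q$ that fixes $\partial Q$ pointwise.
\end{lemma}

\begin{proof}
By a box we mean a product of non-degenerate compact intervals. We use two facts. First, each compact subset of $C$ is covered by the interiors of finitely many disjoint, arbitrarily small boxes that meet it. Second, finitely many disjoint boxes inside a box $P$ can be moved into any prescribed non-empty open subsets of $P$ by a homeomorphism of $P$ fixing $\partial P$. To see this, shrink each box towards its center and then move the centers, which is possible since $d\ge2$.

Call $(\psi,\{P_i\})$ an \emph{approximation of $\phi$} if $\psi$ is a homeomorphism of $Q$ fixing $\partial Q$, the $P_i$ are finitely many disjoint boxes whose interiors cover $K$, and $\phi(K\cap P_i)\subseteq\inter\psi(P_i)$ for all $i$. We start with $(\id,\{Q\})$.

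Given an approximation, cover $\phi(K)$ by the interiors of disjoint small boxes $P_l'$, each lying in some $\psi(P_i)$. Then cover $K$ by the interiors of disjoint boxes $P_m''$ that meet $K$, each lying inside some $P_i$, such that each $\phi(K\cap P_m'')$ lies in a single box $P'_{l(m)}$. By the second fact there is a homeomorphism $\chi$, supported in the boxes $P_i$ and fixing their boundaries, that maps each $P_m''$ into $\psi^{-1}(\inter P'_{l(m)})$. Then $((\psi\chi)^{-1},\{P_l'\})$ is an approximation of $\phi^{-1}$.

Repeat this step alternately for $\phi^{-1}$ and $\phi$, with boxes whose diameters tend to $0$. This produces a sequence of homeomorphisms $\psi$. After the step above, all later maps agree with $\psi\chi$ outside the sets $(\psi\chi)^{-1}(P_l')$, and they map each such set onto $P_l'$. The symmetric statement holds for the inverses. So the maps and their inverses converge uniformly, and the limit is a homeomorphism that extends $\phi$.
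\end{proof}

\end{document}
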